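\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{f}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\eps{\varepsilon}
\def\Aut{\operatorname{Aut}}
\newcommand{\PL}{\textup{(L)}}
\newcommand{\PC}{\textup{(C)}}
\newcommand{\Dl}{\textup{(D$_\ell$)}}
\newcommand{\Dc}{\textup{(D$_c$)}}
\newcommand{\El}{\textup{(E$_\ell$)}}
\newcommand{\Ec}{\textup{(E$_c$)}}

\begin{document}

\title[Continuity of extended actions]{Ordered compactifications: continuity of extended actions}
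\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a topological group $G$ act continuously on a linearly or circularly ordered space, preserving the order. Megrelishvili proved that if $G$ is locally compact or connected, then the action remains continuous on every ordered compactification to which its translations extend. We determine exactly which topological groups have this property.
\begin{itemize}
\item For linear orders it holds if and only if a certain normal subgroup $Q(G)$, an order analog of the quasi-component of the identity, is open.
\item For circular orders it holds if and only if $Q$ is open in every member of an explicit family of central extensions of $G$ by $\Z$.
\item There are precisely two obstructions. For second countable groups both are detected by actions on the interval or on the circle.
\item We obtain concrete criteria for abelian, precompact and non-archimedean groups, and for arbitrary products.
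\end{itemize}
We also describe all ordered $G$-compactifications, with no assumption on $G$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A continuous action of a topological group $G$ on a Tychonoff space need not admit a proper $G$-compactification \cite{Me88}. Ordered spaces behave better. Their ordered compactifications are known from the work of Fedorchuk \cite{Fed} and Kaufman \cite{Kauf} for linear orders, and of G.B. Sorin \cite{Sorin24} for circular orders. Megrelishvili \cite[Corollary 10.2]{Me} proved that, for an order preserving action, the least of them is always a $G$-compactification. See \cite{Ovch,Sorin22} for earlier linear results, \cite{Me-med} for median algebras, and \cite{KS} for ultrahomogeneous chains.

The larger compactifications are more delicate. Call a compactification of a $G$-space \emph{invariant} if every translation extends to a homeomorphism of it.

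\begin{defin}
A topological group $G$ has \emph{property} \PL{} (resp. \PC) if, for every linearly (resp. circularly) ordered $G$-space $X$, every invariant ordered compactification of $X$ is a $G$-compactification.
\end{defin}

For linearly ordered topological spaces this conclusion was stated for all groups in \cite[Theorem 3.18]{Me-max}. According to \cite[Remark 10.6]{Me}, it is false in that generality. The strongest positive result known to us is the following, where $H^\circ$ denotes the identity component.

\begin{f} \label{f:Me} \cite[Theorems 10.4 and 10.5]{Me}
If $G$ has an open subgroup $H$ with $H/H^\circ$ compact, then $G$ has \PL{} and \PC. In particular, this applies to locally compact groups and to connected groups.
\end{f}

We replace this hypothesis by a necessary and sufficient one. Call $U\subseteq G$ \emph{nested} if its left translates are linearly ordered by inclusion, and put
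\[
Q(G):=\bigcap\{U\subseteq G:\ U \text{ is nested and clopen},\ e\in U\}.
\]
A \emph{winding cocycle} on $G$ is a continuous normalized $2$-cocycle $c\colon G\times G\to\Z$ such that $|c(g,h)-c(g,k)|\le1$ for all $g,h,k$. It defines a central extension $G_c$ of $G$ by $\Z$ (Definition \ref{d:wind}).

\begin{thm} \label{t:main}
Let $G$ be any topological group.
\begin{enumerate}
\item $G$ has \PL{} if and only if $Q(G)$ is open.
\item $G$ has \PC{} if and only if $Q(G_c)$ is open for every winding cocycle $c$.
\item $G$ has \PL{} (resp. \PC) if and only if, for every compact linearly (resp. circularly) ordered $G$-space $K$, some open subgroup of $G$ has only connected orbits in $K$.
\end{enumerate}
\end{thm}

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:gaps} shows that, for every $G$, the ordered $G$-compactifications of an ordered $G$-space form a complete atomic Boolean algebra. Its atoms correspond to the orbits of gaps with open stabilizers (Theorem \ref{t:all} and Corollary \ref{c:gaps}).
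\item Sections \ref{s:lin} and \ref{s:circ} prove Theorem \ref{t:main} (see Theorems \ref{t:L} and \ref{t:C}). It follows that, under \PL{} or \PC, a \emph{single} open subgroup fixes the whole remainder pointwise (Corollary \ref{c:rem}). In \cite[Theorem 10.4]{Me} the open subgroup depends on the point.
\item Section \ref{s:obs} identifies the two obstructions (Theorem \ref{t:obs}). For second countable groups, the only spaces needed in Theorem \ref{t:main}(3) are $[0,1]$ and $\T$ (Theorem \ref{t:Polish}).
\item Section \ref{s:classes} treats particular classes. For example, an abelian group has \PC{} if and only if it has a least open subgroup with torsion-free quotient and each continuous character is onto or has open kernel. No condition on the underlying space of $G$ can characterize either property: $\mathrm{SL}_2(\Z)^\N$ has both, while $\Z^\N$ has neither.
\end{itemize}

We rely on the topological theory of circular orders developed in \cite{Me}. The use of open stabilizers to obtain continuity also comes from there. Relatively convex subgroups, lexicographic orders and the Euler cocycle are classical tools; see \cite{DNR,Ghys}.

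\section{Gaps and ordered $G$-compactifications} \label{s:gaps}

Groups are Hausdorff and ordered sets are nonempty. An \emph{ordered space} is a linearly or circularly ordered set with a topology that contains the interval topology and has a base of convex sets. These are the GLOTS and GCOTS of \cite{Me}. We abbreviate ``circularly ordered'' to \emph{c-ordered}. A \emph{cut} of a circular order is a linear order inducing it, and $\le_a$ denotes the cut with least element $a$. A \emph{jump} is a pair of distinct points $a,b$ with $(a,b)=\emptyset$, where $a<b$ in the linear case.

An \emph{ordered $G$-space} is an ordered space with a continuous order preserving action of $G$. A subset invariant under a subgroup $H$ is an ordered $H$-space. We write $G_z$ for the stabilizer of any object $z$ on which $G$ acts.

\begin{f} \label{f:basic} \
\begin{enumerate}
\item \cite[Theorem 7.9]{Me} A separately continuous order preserving action of $G$ on an ordered space is jointly continuous.
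\item \cite[Lemma 7.13]{Me} In an ordered $G$-space, both ends of a jump have open stabilizers.
\item \cite[Lemmas 3.2 and 3.4]{Me} A circular order on $X$ is an open subset of $X^3$. A cut with no least and no greatest element has the same interval topology as the circular order.
\end{enumerate}
\end{f}

A \emph{$G$-chain} is a linearly ordered $G$-space carrying the interval topology. By (1), an order preserving action on a linearly ordered set makes it a $G$-chain if and only if
\begin{equation} \label{e:chain}
\{g\in G: gx<y\}\ \text{ is a neighborhood of $e$ whenever } x<y .
\end{equation}
In particular, every linearly ordered $G$-space becomes a $G$-chain in its interval topology. A \emph{discrete} ordered $G$-space is simply an ordered set with an order preserving action in which all point stabilizers are open.

\subsection*{Splitting gaps}

A \emph{gap} of a linearly ordered set $X$ is a final segment $B\ne\emptyset,X$ such that $B$ has no minimum and $X\setminus B$ has no maximum. A \emph{gap} of a c-ordered set is a cut with no least and no greatest element. Let $\Gamma(X)$ be the set of gaps.

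An \emph{ordered compactification} of an ordered space $X$ is a compact ordered space $K$, of the same kind, containing $X$ as a dense subspace and as an ordered subset. Each gap $\gamma$ determines points $\gamma^-,\gamma^+\in K\setminus X$. For a linear gap $B$ they are $\sup_K(X\setminus B)$ and $\inf_KB$. For a circular gap they are the limits of $X$, viewed as a net directed upwards and downwards by $\gamma$. Either point determines $\gamma$.

If $\gamma^-\neq\gamma^+$, these points form a jump, and we say that $\gamma$ is \emph{split} in $K$. By density, every jump of $K$ with both ends outside $X$ arises in this way. Let $A(K)$ be the set of split gaps.

\begin{f} \label{f:class}
The map $K\mapsto A(K)$ is an isomorphism from the poset of ordered compactifications of $X$, taken up to equivalence, onto the power set of $\Gamma(X)$.
\end{f}

For linear orders see \cite{Fed,Kauf,KR,BM}, and for circular orders \cite{Sorin24}. The circular case also reduces to the linear one by splitting a point of $X$ as in \cite[Corollary 6.3]{Me}.

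\begin{thm} \label{t:all}
Let $K$ be an ordered compactification of an ordered $G$-space $X$. Then $K$ is invariant if and only if $A(K)$ is $G$-invariant. In that case, $K$ is a $G$-compactification if and only if every gap in $A(K)$ has an open stabilizer.
\end{thm}

\begin{proof}
Let $j\colon X\to K$ be the inclusion. The translation by $g$ extends to a homeomorphism exactly when the compactifications $j$ and $j\circ g$ are equivalent. By Fact \ref{f:class}, this means $gA(K)=A(K)$.

Let $K$ be invariant. By density, the extended translations form an order preserving action, and $G_\gamma=G_{\gamma^\pm}$ for every gap $\gamma$. If this action is continuous, then split gaps have open stabilizers by Fact \ref{f:basic}(2).

Conversely, suppose that they do. By Fact \ref{f:basic}(1), it suffices to show that the orbit map of each $z\in K$ is continuous at $e$. This is clear if $z\in X$ or if $z$ comes from a split gap. Otherwise, let $(a,b)$ be an interval containing $z$. There is $x\in X\cap[a,z)$. Indeed, if $(a,z)\neq\emptyset$ we use density, and if $a,z$ form a jump then $a\in X$. Similarly, there is $y\in X\cap(z,b]$. For $g$ near $e$ we have $z\in(g^{-1}x,g^{-1}y)$, by continuity of the action on $X$ and openness of the order. Then $gz\in(x,y)\subseteq(a,b)$. Rays are treated in the same way.
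\end{proof}

The case $A(K)=\emptyset$ is \cite[Corollary 10.2]{Me}. The theorem immediately gives the following.

\begin{cor} \label{c:gaps} \
\begin{enumerate}
\item The poset of ordered $G$-compactifications of $X$ is isomorphic to the power set of the set of orbits $\{G\gamma:\gamma\in\Gamma(X),\ G_\gamma\text{ open}\}$.
\item $G$ has \PL{} (resp. \PC) if and only if every gap of every $G$-chain (resp. of every c-ordered $G$-space) has an open stabilizer.
\end{enumerate}
\end{cor}

\begin{lem} \label{l:rem}
Let $K$ be an ordered $G$-compactification of $X$. A subgroup whose orbits in $K$ are connected fixes every point of $K\setminus X$, hence every gap of $X$.
\end{lem}

\begin{proof}
A connected subset with more than one point contains a nonempty open interval. The invariant set $K\setminus X$ contains no such interval.
\end{proof}

\subsection*{Convex subgroups}

Call a subgroup $H\le G$ \emph{convex} (resp. \emph{c-convex}) if $G/H$ admits a $G$-invariant linear (resp. circular) order. The usual name for the first notion is ``relatively convex''. Any intersection of convex subgroups $H_i$ is convex: well-order the indices and order $\prod_iG/H_i$ lexicographically.

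Let $H$ be open and convex (resp. c-convex), and let $Z$ be a linearly ordered $H$-space. The induced $G$-space $G\times_HZ$ is a topological sum of copies of $Z$, indexed by $G/H$. Order it by substituting these copies for the points of $G/H$. It becomes a linearly (resp. circularly) ordered $G$-space, which is discrete if $Z$ is. A gap $\gamma$ of $Z$ gives a gap of $G\times_HZ$ whose stabilizer meets $H$ in $H_\gamma$. This construction proves the next lemma; for the second part take $Z=H/S$.

\begin{lem} \label{l:ind}
Let $H$ be an open convex (resp. c-convex) subgroup of $G$.
\begin{enumerate}
\item If $G$ has \PL{} (resp. \PC), then $H$ has \PL. In particular, \PC{} implies \PL.
\item Every open convex subgroup $S$ of $H$ is convex (resp. c-convex) in $G$.
\end{enumerate}
\end{lem}

\section{Linear orders and nested clopen sets} \label{s:lin}

For $U\subseteq G$ we write $G_U=\{g:gU=U\}$. Note that $U$ is nested as soon as each $gU$ is comparable with $U$. In that case $G_U$ is convex, since $G/G_U$ is the chain of translates of $U$.

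\begin{lem} \label{l:Q} \
\begin{enumerate}
\item $Q(G)=\bigcap G_U$, where $U$ runs over all nested clopen sets. It is a closed normal convex subgroup.
\item $f(Q(H))\subseteq Q(G)$ for every continuous homomorphism $f\colon H\to G$.
\item $Q(G)$ preserves every clopen final segment of a linearly ordered $G$-space.
\item $Q(G)$ contains $G^\circ$ and every precompact subgroup.
\item If $H$ is an open convex subgroup of $G$, then $Q(H)=Q(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(2) Preimages under $f$ of nested clopen sets are nested and clopen.

(1) Complements and right translates of nested sets are nested. Let $q\in Q(G)$, let $U$ be nested and clopen, and let $h\in U$. Then $e\in Uh^{-1}$, so $qh\in U$. The same holds for $G\setminus U$, whence $qU=U$. Conversely, $e\in U=qU$ implies $q\in U$. Thus $Q(G)$ is an intersection of convex subgroups. It is closed by definition and normal by (2).

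(3) Let $B$ be such a segment and $x\in B$. The set $U=\{g:gx\in B\}$ is clopen and contains $e$. It is nested, because $hU=\{g:gx\in hB\}$. So $Q(G)x\subseteq B$.

(4) Clearly $G^\circ\subseteq Q(G)$. Suppose that $g$ generates a precompact subgroup and that $gU\neq U$ for a nested clopen $U$. Replacing $g$ by $g^{-1}$ if necessary, assume $gU\subsetneq U$. Pick $h$ in the open set $U\setminus gU$. By precompactness, $g^nh\in U\setminus gU$ for some $n\ge1$. This contradicts $g^nU\subseteq gU$.

(5) Fix an invariant order on $G/H$. For a nested clopen subset $U$ of $H$ with $e\in U$, put
\[
U'=U\cup\bigcup\{gH: gH>H\}.
\]
This set is clopen and nested in $G$. Indeed, $gU'\subseteq U'$ if $gH>H$, and $gU'\supseteq U'$ if $gH<H$, while for $g\in H$ we use that $U$ is nested. Hence $Q(G)$ stabilizes $U'$. The choice $U=H$ gives $Q(G)\subseteq H$. For general $U$ we then get $Q(G)\subseteq U'\cap H=U$. So $Q(G)\subseteq Q(H)$, and (2) gives the reverse inclusion.
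\end{proof}

The next two lemmas construct gaps from the group itself.

\begin{lem} \label{l:YU}
Let $U\ne\emptyset,G$ be nested and clopen. Write $h\preceq k$ if every left translate of $U$ containing $h$ also contains $k$. This is a left invariant total preorder, and the associated linearly ordered quotient $Y_U$ is a transitive $G$-chain. If $G_U$ is not open, then the image of $U$ in $Y_U$ is a gap with stabilizer $G_U$.
\end{lem}

\begin{proof}
The preorder is total because $U$ is nested. If $h\prec k$, some translate $U_1$ contains $k$ and misses $h$. For $g$ near $e$ it also misses $gh$, so $gh\prec k$. This verifies \eqref{e:chain}.

The set $U$ is the preimage of a final segment $B$ of $Y_U$, and $G_B=G_U$. Suppose that $B$ has a least element $[k]$. Take a symmetric neighborhood $V$ of $e$ with $Vk\subseteq U$. For $g\in V$ we have $g[k]\ge[k]$ and $g^{-1}[k]\ge[k]$, so $g[k]=[k]$ and $gB=B$. Hence $G_U$ is open. The same argument applies if $Y_U\setminus B$ has a greatest element.
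\end{proof}

\begin{lem} \label{l:tree}
Suppose that some family of open convex subgroups of $G$ has a non-open intersection. Then some discrete linearly ordered $G$-space has a gap with a non-open stabilizer.
\end{lem}

\begin{proof}
Choose such a family $\{H_\alpha\}_{\alpha<\kappa}$ with the cardinal $\kappa$ as small as possible. Then $\kappa$ is infinite, and $\bigcap_{\alpha<\beta}H_\alpha$ is open for every $\beta<\kappa$. Give each $G/H_\alpha$ an invariant linear order, and adjoin two $G$-fixed end points $\pm\infty$.

Let $b=(H_\alpha)_{\alpha<\kappa}\in\prod_\alpha G/H_\alpha$. For $\beta<\kappa$, let $s_\beta^\pm$ be the sequence of length $\beta+1$ which agrees with $b$ below $\beta$ and ends with $\pm\infty$. Let $G$ act coordinatewise, and put
\[
X=\{gs_\beta^\pm: g\in G,\ \beta<\kappa\}.
\]
Every point of $X$ has an open stabilizer. No member of $X\cup Gb$ is a proper initial segment of another. So comparison at the first difference defines an invariant linear order on $X\cup Gb$.

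Let $u\in X\cup Gb$ first differ from $b$ at the place $\beta$. Then either $u<s^-_{\beta+1}<b$ or $b<s^+_{\beta+1}<u$. Taking $u\in X$, we see that $B=\{x\in X:x>b\}$ is a gap. Taking $u=gb$, we see that $gB\ne B$ whenever $gb\ne b$. Therefore $G_B=\bigcap_{\alpha<\kappa}H_\alpha$, which is not open.
\end{proof}

\begin{thm} \label{t:L}
The following are equivalent:
\begin{enumerate}
\item $G$ has \PL;
\item $Q(G)$ is open;
\item some open subgroup has only connected orbits in all linearly ordered $G$-spaces;
\item for each compact linearly ordered $G$-space, some open subgroup has only connected orbits in it.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) By Corollary \ref{c:gaps} and Lemma \ref{l:YU}, the convex subgroup $G_U$ is open for every nested clopen $U$. By Lemma \ref{l:tree}, the intersection $Q(G)$ of these subgroups is open.

(2) $\Rightarrow$ (3) Put $N=Q(G)$. By Lemma \ref{l:Q}(1) and (5), $Q(N)=N$. Let $O$ be an $N$-orbit in a linearly ordered $G$-space. If $O$ is disconnected, there are a clopen set $C\subseteq O$ and points $a<b$ of $O$ with $a\notin C$ and $b\in C$. Then $\{y\in O: C\cap(a,y]\ne\emptyset\}$ is a nonempty proper clopen final segment of $O$. It is $N$-invariant by Lemma \ref{l:Q}(3), which is impossible.

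(3) $\Rightarrow$ (4) is trivial.

(4) $\Rightarrow$ (1) Apply Lemma \ref{l:rem} to the least ordered compactification of a $G$-chain, and use Corollary \ref{c:gaps}.
\end{proof}

\section{Circular orders and winding cocycles} \label{s:circ}

\begin{defin} \label{d:wind}
A \emph{winding cocycle} is a continuous map $c\colon G\times G\to\Z$ such that $c(e,g)=c(g,e)=0$ and
\[
c(g,h)+c(gh,k)=c(g,hk)+c(h,k),\qquad |c(g,h)-c(g,k)|\le1
\]
for all $g,h,k\in G$. The topological group $G_c$ is the product space $G\times\Z$ with multiplication
\[
(g,m)(h,n)=(gh,\ m+n+c(g,h)).
\]
We write $t$ for its central element $(e,1)$.
\end{defin}

The cocycle in the next lemma is a form of the Euler cocycle; cf. \cite{Ghys}. It is continuous because we cut the circular order at a gap and normalize the lifts at a point.

\begin{lem} \label{l:unwind}
Let $\gamma$ be a gap of a c-ordered $G$-space $X$. There are a winding cocycle $c$ and a gap $B$ of a $G_c$-chain such that the projection $G_c\to G$ maps the stabilizer of $B$ into $G_\gamma$.
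\end{lem}

\begin{proof}
Write $<$ for the linear order $\gamma$. Let $\eps(x,y)=1$ if $x<y$, and $\eps(x,y)=0$ otherwise. The expression $\eps(x,y)+\eps(y,z)-\eps(x,z)$ equals $1$ if the triple $x,y,z$ is positively oriented or if $x=z\ne y$. It equals $0$ in all other cases. Hence it is $G$-invariant. So the functions $d_g(x,y)=\eps(x,y)-\eps(gx,gy)$ satisfy
\[
d_g(x,y)+d_g(y,z)=d_g(x,z),\qquad d_{gh}(x,y)=d_h(x,y)+d_g(hx,hy).
\]
Fix $x_0\in X$, and put $w(g,x)=d_g(x_0,x)$ and $c(g,h)=w(g,hx_0)$. Then
\begin{equation} \label{e:w}
w(g,y)-w(g,x)=d_g(x,y),\qquad w(g,hx)+w(h,x)=w(gh,x)+c(g,h).
\end{equation}
The first identity gives $|c(g,h)-c(g,k)|\le1$. The second, with $x=kx_0$, is the cocycle identity. Clearly $c$ is normalized.

\emph{Continuity.} By Fact \ref{f:basic}(3), $\eps$ is locally constant off the diagonal. So $w$ is continuous at $(g,x)$ whenever $x\ne x_0$.

Consider a point $(g,x_0)$. The sets $\{x:x<x_0\}$ and $\{x:gx<gx_0\}$ are nonempty final segments for the cut $\le_{x_0}$, so they have a common point $a$. Symmetrically, there is $b$ with $x_0<b$ and $gx_0<gb$. For $h$ near $g$ we have $ha<hb$. Such an $h$ maps the circular interval from $a$ to $b$ onto the circular interval from $ha$ to $hb$, and both are intervals for $<$. Thus $h$ is increasing on $(a,b)$, and $w(h,x)=0$ for all $x\in(a,b)$. So $w$ is continuous, and $c$ is a winding cocycle.

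\emph{The chain.} By \eqref{e:w}, the formula
\[
(g,m)(n,x)=(m+n+w(g,x),\ gx)
\]
defines a continuous action of $G_c$ on $\Z\times X$. In the lexicographic order, $(n,x)<(n',y)$ if and only if $n'-n+\eps(x,y)\ge1$. By \eqref{e:w}, the action preserves this number. So $\Z\times X$, with its interval topology, is a $G_c$-chain.

The set $B=\{(n,x):n\ge0\}$ is a gap. If $(g,m)$ stabilizes $B$, then it preserves $B\setminus tB=\{0\}\times X$. Hence $g$ preserves $<$, that is, $g\in G_\gamma$.
\end{proof}

Call a $G_c$-chain $Y$ \emph{periodic} if, for every $y\in Y$, we have $y<ty$ and the set $\{t^ny:n\in\Z\}$ is unbounded in both directions.

\begin{lem} \label{l:wind}
If $G$ has \PC, then every gap $B$ of a periodic $G_c$-chain $Y$ has an open stabilizer.
\end{lem}

\begin{proof}
Let $X=Y/\langle t\rangle$, and denote the projection by $y\mapsto\bar y$. Declare a triple in $X$ positively oriented if it has representatives $x<y<z<tx$. This is a $G$-invariant circular order. For $x<z<tx$, the preimage of $(\bar x,\bar z)$ is $\bigcup_nt^n(x,z)$. So the projection is continuous for the interval topologies, and so are the orbit maps $g\mapsto\overline{(g,0)y}$. Thus $X$ is a c-ordered $G$-space.

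The set $D=B\setminus tB$ is open and convex, meets every $\langle t\rangle$-orbit exactly once, and has no minimum or maximum. Its order therefore induces a gap $\gamma$ of $X$. By \PC, the subgroup $G_\gamma$ is open.

For any $u\in D$, the set $D$ can be recovered from $u$ and $\gamma$. Namely, the representative in $D$ of a point of $X$ lies in $[u,tu)$ if the point is $\ge\bar u$ in the order $\gamma$, and lies in $(t^{-1}u,u)$ otherwise.

Fix $y\in D$. The elements $f=(g,m)$ with $g\in G_\gamma$ and $fy\in D$ form a neighborhood of the identity. For such $f$, the sets $D$ and $fD$ both contain $fy$ and both induce $\gamma$. Hence $fD=D$. Since $B=\bigcup_{n\ge0}t^nD$, we get $fB=B$.
\end{proof}

\begin{lem} \label{l:min}
Let $L$ be a compact c-ordered $G$-space, or a $G$-chain without gaps. Assume that no point of $L$ has an open stabilizer. Then $L$ is connected, and all orbits of all open subgroups are dense. If $G$ is not transitive on $L$, then some $G$-orbit has a gap with a non-open stabilizer.
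\end{lem}

\begin{proof}
By Fact \ref{f:basic}(2), $L$ has no jumps. Being order complete, it is connected.

Let $F$ be the closure of an orbit of an open subgroup $H$. Since $H$ fixes no point, $F$ is not a singleton, and in the linear case $F$ is unbounded in both directions. If $F\ne L$, a point outside $F$ therefore lies between the ends of a jump of $F$. These ends have open stabilizers, by Fact \ref{f:basic}(2) for the $H$-space $F$. Hence $F=L$.

Finally, a point $z\notin Gx$ determines a gap of the dense set $Gx$, and the stabilizer of this gap is $G_z$.
\end{proof}

\begin{thm} \label{t:C}
The following are equivalent:
\begin{enumerate}
\item $G$ has \PC;
\item $Q(G_c)$ is open for every winding cocycle $c$;
\item for each compact c-ordered $G$-space, some open subgroup has only connected orbits in it;
\item every open c-convex subgroup has \PL, and $G$ is transitive on every compact c-ordered $G$-space in which no point has an open stabilizer.
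\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1) Every $G_c$ has \PL{} by Theorem \ref{t:L}, and the projection $G_c\to G$ is open. Apply Lemma \ref{l:unwind} and Corollary \ref{c:gaps}.

(1) $\Rightarrow$ (2) Put $E=G_c$, and consider the clopen set $U=\{(h,n):n\ge0\}$. We have
\[
(g,m)^{-1}U=\{(h,n): m+n+c(g,h)\ge0\}.
\]
The values of $c(g,\cdot)$ lie in a set of two consecutive integers. So every translate $fU$ satisfies
\begin{equation} \label{e:sand}
t^{j+1}U\subseteq fU\subseteq t^{j}U\quad\text{for some } j\in\Z .
\end{equation}
In particular, $U$ is nested. The $E$-chain $Y_U$ is periodic, because $(g,n)\prec(g',n')$ whenever $n<n'$. By Lemmas \ref{l:YU} and \ref{l:wind}, the stabilizer $E_U$ is open.

Let $P=\{fU:f\in E\}$, ordered by reverse inclusion. All its points have open stabilizers. It is periodic, by \eqref{e:sand} and because $tfU=ftU\subsetneq fU$.

Now let $B$ be a gap of an arbitrary $E$-chain $Z$. The lexicographic product $P\times Z$, with the diagonal action, satisfies \eqref{e:chain} and is periodic. The gap $B$ of the fiber $\{U\}\times Z$ gives a gap of $P\times Z$ with stabilizer $E_U\cap E_B$. By Lemma \ref{l:wind}, $E_B$ is open. Thus $E$ has \PL, and $Q(E)$ is open by Theorem \ref{t:L}.

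(1) $\Rightarrow$ (4) follows from Lemmas \ref{l:ind} and \ref{l:min}.

(4) $\Rightarrow$ (3) Let $K$ be a compact c-ordered $G$-space. If no stabilizer is open, then $K$ is a single $G$-orbit, and it is connected by Lemma \ref{l:min}. Otherwise let $H=G_a$ be open. It is c-convex, so it has \PL. Apply Theorem \ref{t:L}(3) to the linearly ordered $H$-space $(K\setminus\{a\},\le_a)$.

(3) $\Rightarrow$ (1) Apply Lemma \ref{l:rem} to least ordered compactifications, and use Corollary \ref{c:gaps}.
\end{proof}

This completes the proof of Theorem \ref{t:main}. Combining its third part with Lemma \ref{l:rem}, we obtain:

\begin{cor} \label{c:rem}
Let $G$ have \PL{} (resp. \PC), and let $K$ be an invariant ordered compactification of a linearly (resp. circularly) ordered $G$-space $X$. Then the pointwise stabilizer of $K\setminus X$ is open.
\end{cor}

\section{The two obstructions} \label{s:obs}

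\begin{defin}
Let $L$ be a connected $G$-chain, or a connected compact c-ordered $G$-space. We call the action \emph{exotic} (linear or circular, respectively) if it is not transitive and no point has an open stabilizer.
\end{defin}

The translation action on $\R$ of the group $\Q$, with its usual topology, is an example. By Lemma \ref{l:min}, the orbits of an exotic action are dense, and hence have empty interior. Consider the following conditions on $G$.
\begin{itemize}
\item[\Dl] The action on some discrete linearly ordered $G$-space has a non-open kernel.
\item[\Dc] The action on some discrete c-ordered $G$-space has a non-open kernel.
\item[\El] Some open convex subgroup has an exotic linear action.
\item[\Ec] Either $G$ has an exotic circular action, or some open c-convex subgroup has an exotic linear action.
\end{itemize}

\begin{remark} \label{r:D}
Let $N(G)$ be the intersection of all open convex subgroups. Then \Dl{} says that $N(G)$ is not open. Indeed, $N(G)$ acts trivially on every discrete linearly ordered $G$-space, and it is the kernel of the action on an ordered sum of all the corresponding coset spaces.

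Also, $G$ satisfies \Dc{} if and only if some open c-convex subgroup satisfies \Dl. In one direction, let $G_a$ act on $(X,\le_a)$. In the other, use the induced space.
\end{remark}

\begin{thm} \label{t:obs} \
\begin{enumerate}
\item $G$ has \PL{} if and only if it satisfies neither \Dl{} nor \El. Equivalently, $N(G)$ is open and has no exotic linear action.
\item $G$ has \PC{} if and only if it satisfies neither \Dc{} nor \Ec.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Property \PL{} excludes \Dl{} by Lemma \ref{l:tree}, and excludes \El{} by Lemmas \ref{l:ind} and \ref{l:min}. The subgroup $N=N(G)$ is convex. So it remains to construct an exotic linear action of $N$, assuming that $N$ is open and that \PL{} fails.

The subgroup $Q(N)=Q(G)$ is not open, so $N$ has a nested clopen subset $U\ne\emptyset,N$. By Lemma \ref{l:ind}(2), $N$ has no proper open convex subgroup. Hence $N_U$ is not open, and the transitive $N$-chain $Y_U$ has a gap by Lemma \ref{l:YU}.

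Let $L$ be the least ordered compactification of $Y_U$ with its two end points removed. It is an $N$-chain without gaps, strictly larger than the orbit $Y_U$. Each $z\in L$ lies strictly between two points of this orbit, so $N_z\ne N$. Being convex, $N_z$ is not open. By Lemma \ref{l:min}, $L$ is connected, so the action is exotic.

(2) Combine (1) with Theorem \ref{t:C}(4), Remark \ref{r:D} and Lemmas \ref{l:ind}(2) and \ref{l:min}.
\end{proof}

Only the first obstruction can occur on locally compact spaces.

\begin{prop} \label{p:lc}
The following are equivalent:
\begin{enumerate}
\item $G$ does not satisfy \Dc;
\item every invariant ordered compactification of a locally compact c-ordered $G$-space is a $G$-compactification;
\item the same holds for discrete c-ordered $G$-spaces.
\end{enumerate}
The linear analog holds with \Dl.
\end{prop}

\begin{proof}
(2) $\Rightarrow$ (3) is trivial. For (3) $\Rightarrow$ (1), use Remark \ref{r:D}, Lemma \ref{l:tree}, the induced space and Theorem \ref{t:all}.

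(1) $\Rightarrow$ (2) Let $M$ be the least ordered compactification of a locally compact ordered $G$-space $X$. The set $F=M\setminus X$ is closed and nowhere dense. We show that an open subgroup fixes $F$ pointwise; we may assume $|F|\ge2$. Let $P$ consist of the ends of the jumps of $F$, together with $\min F$ and $\max F$ in the linear case. An open interval meeting $F$ contains a point outside $F$, hence also the nearest point of $F$ on one side of it. So $P$ is dense in $F$. All points of $P$ have open stabilizers. By (1), an open subgroup fixes $P$ pointwise. It then fixes $F$, and so all gaps of $X$. Apply Theorem \ref{t:all}.
\end{proof}

\subsection*{Second countable groups}

Let $\Q_0=\Q/\Z\subset\T$. The groups $\Aut(\Q,<)$ and $\Aut(\Q_0,\circ)$ of order automorphisms carry the topology of pointwise convergence on the discrete sets $\Q$ and $\Q_0$.

\begin{thm} \label{t:Polish}
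Let $G$ be second countable (e.g., Polish).
\begin{enumerate}
\item $G$ satisfies \Dc{} if and only if some continuous homomorphism $G\to\Aut(\Q_0,\circ)$ has a non-open kernel.
\item $G$ has \PC{} if and only if, for every continuous orientation preserving action of $G$ on $\T$, some open subgroup has only connected orbits.
\end{enumerate}
The same holds for \Dl{} and \PL, with $\Aut(\Q,<)$ and $[0,1]$.
\end{thm}

\begin{proof}
We treat the circular case; the linear one is analogous.

(1) Sufficiency is clear. Let $X$ witness \Dc. Choose $g_n\to e$ and $x_n\in X$ with $g_nx_n\ne x_n$. Open subgroups have countable index, so $\bigcup_nGx_n$ is countable. Replace each of its points by a copy of $\Q$, on which its stabilizer acts trivially. We get a countable dense circular order, which is isomorphic to $\Q_0$. The kernel of the action contains no $g_n$.

(2) Necessity is part of Theorem \ref{t:C}. Suppose that \PC{} fails. We find an action on $\T$ for which every open subgroup has a disconnected orbit.

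If \Dc{} holds, take the action on $\Q_0$ from (1). It is continuous for the interval topology, so it extends continuously to the least ordered compactification $\T$. A subgroup with connected orbits fixes the countable invariant set $\Q_0$ pointwise. So it is not open.

Otherwise \Ec{} holds. The space of an exotic action of an open subgroup $H$ is separable, since orbits are dense. Hence it is order isomorphic to $\T$ or to $\R$. In the first case $H=G$. In the second, $G\times_H\R$ is an ordered sum of countably many lines, so its least ordered compactification is $\T$. In both cases we get a point $x\in\T$ such that $G_x$ is not open and $Gx$ has empty interior. The orbit of $x$ under any open subgroup is disconnected.
\end{proof}

\section{Classes of groups and examples} \label{s:classes}

\subsection*{Non-archimedean groups}

A group is \emph{non-archimedean} if its open subgroups form a local base at $e$.

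\begin{thm} \label{t:NA}
Let $G/G^\circ$ be non-archimedean. Then $G$ has \PC{} (resp. \PL) if and only if \Dc{} (resp. \Dl) fails. If $G$ is also second countable, this means that every continuous homomorphism into $\Aut(\Q_0,\circ)$ (resp. $\Aut(\Q,<)$) has an open kernel.
\end{thm}

\begin{proof}
By Theorems \ref{t:obs} and \ref{t:Polish}, it suffices to show that no open subgroup $H$ has an exotic action. Given such an action, $G^\circ\subseteq H$ acts trivially, since its orbits are connected and have empty interior. Let $I$ be a non-dense open interval and $x\in I$. The set $\{h\in H:hx\in I\}$ is an open neighborhood of $e$ and a union of $G^\circ$-cosets. So it contains an open subgroup. The orbit of $x$ under this subgroup is not dense, contrary to Lemma \ref{l:min}.
\end{proof}

\begin{remark}
Fact \ref{f:Me} is a special case. If $H$ is open and $H/H^\circ$ is compact, then $H/H^\circ$ is a profinite open subgroup of $G/G^\circ$. In a discrete c-ordered $G$-space all $H$-orbits are finite. The open subgroup $H\cap G_a$ preserves $\le_a$, so it acts trivially.
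\end{remark}

\begin{cor}
Let $\mathcal M$ be a countable $\aleph_0$-categorical structure. Then $G=\Aut(\mathcal M)$ has \PC{} (resp. \PL) if and only if no infinite circular (resp. linear) order is interpretable in $\mathcal M$ without parameters.
\end{cor}

\begin{proof}
We use standard consequences of the Ryll-Nardzewski theorem \cite[Section 7.3]{Hodges}. The ordered sets interpretable without parameters are exactly the discrete ordered $G$-spaces with finitely many orbits. Moreover, open normal subgroups of $G$ have finite index. So an infinite interpretable order has a non-open kernel. If there is no such order, then every discrete ordered $G$-space of the given kind has finite orbits, and the stabilizer of any one point acts trivially.
\end{proof}

\subsection*{Balanced groups}

A group is \emph{balanced} if it has a local base at $e$ of conjugation invariant sets. Abelian groups and precompact groups are balanced.

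\begin{thm} \label{t:SIN}
Up to isomorphism, the exotic actions of a balanced group $G$ are exactly the translation actions given by continuous homomorphisms $G\to\R$ or $G\to\T$ which are not onto and have a non-open kernel.
\end{thm}

\begin{proof}
Such actions are clearly exotic. Conversely, let $G$ act exotically on $L$. We first show that an element with a fixed point acts as the identity.

Suppose that $g$ is a counterexample. Let $J$ be a component of the set of points moved by $g$. It has a boundary point $a$, which we may assume to be its left end. Pick $y\in J$, and let $D\subseteq J$ be the closed interval with ends $y$ and $gy$. Then $J=\bigcup_ng^nD$. Choose a symmetric conjugation invariant neighborhood $V$ of $e$ with $Va\cap D=\emptyset$. Since $g^nVa=Va$, we have $Va\cap J=\emptyset$. Let $h\in V$ satisfy $hy\in J$. The intervals $J$ and $hJ$ meet, and neither contains the left end of the other. Hence $ha=a$. So $G_a$ is open, a contradiction.

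Let $L$ be linearly ordered. The image $\bar G$ of $G$ acts freely on the connected space $L$. So the relation $gx<hx$ does not depend on $x$, and it defines a bi-invariant order on $\bar G$. This order is Archimedean, since the supremum of a bounded $\langle g\rangle$-orbit is fixed by $g$. By H\"older's theorem, $\bar G$ is an ordered subgroup of $\R$. It is order isomorphic to a dense orbit in $L$, and this isomorphism extends to an equivariant isomorphism $\R\to L$.

If $L$ is c-ordered, apply the preceding paragraph to the group of all lifts of elements of $\bar G$ to the lexicographic product $\Z\times(L,\le_a)$, for any $a\in L$. This group acts freely, with dense orbits, on a connected chain. Dividing by the deck transformations, we identify $L$ with $\T$ and $\bar G$ with a group of rotations.

In both cases the resulting homomorphism is an orbit map, so it is continuous. It is not onto, and its kernel is not open, because the action is exotic.
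\end{proof}

\begin{cor} \label{c:ab}
Let $G$ be abelian.
\begin{enumerate}
\item $G$ has \PL{} if and only if there is a least open subgroup $N$ with $G/N$ torsion-free, and every nonzero continuous homomorphism $N\to\R$ is onto.
\item $G$ has \PC{} if and only if there is a least open subgroup $N$ with $G/N$ torsion-free, and every continuous character $G\to\T$ is onto or has an open kernel.
\end{enumerate}
\end{cor}

\begin{proof}
An abelian group is linearly orderable exactly when it is torsion-free. So $N$ exists exactly when $N(G)$ is open, and then $N=N(G)$. By minimality, a homomorphism $N\to\R$ with an open kernel is zero. Theorems \ref{t:obs} and \ref{t:SIN} now give (1) and the necessity in (2). Assume the conditions in (2). We exclude both obstructions.

Let $S\le H$ be open subgroups with $H/S$ torsion-free. Put $S'=\{g: ng\in S\text{ for some }n\ge1\}$. Then $G/S'$ is torsion-free and $S'\cap H=S$. Hence $S\supseteq N\cap H$. So $N(H)$ is open for every open $H$, and \Dc{} fails by Remark \ref{r:D}.

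By Theorem \ref{t:SIN}, $G$ has no exotic circular action. Suppose that an open subgroup $H$ has an exotic linear action, given by $\varphi\colon H\to\R$. After rescaling, $\varphi(H)\cap\Q\ne\Q$. On a proper subgroup of $\Q$, the $p$-adic valuation is bounded below for some prime $p$. Rescaling again, we may assume that all elements of $\varphi(H)\cap\Q$ have denominators prime to $p$.

Let $\chi\colon H\to\R/\Z$ be the reduction of $\varphi$. Its kernel is not open, and $\chi(H)$ meets the divisible subgroup $\Z[1/p]/\Z$ trivially. Hence this subgroup has a direct complement $D\supseteq\chi(H)$ in $\R/\Z$. Since $D$ is divisible, $\chi$ extends to a homomorphism $G\to D$, which is continuous because $H$ is open. This character is not onto and has a non-open kernel, a contradiction.
\end{proof}

\begin{cor}
Every precompact group has \PL. It has \PC{} if and only if each of its continuous characters has a closed image.
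\end{cor}

\begin{proof}
All its subgroups have \PL{} by Lemma \ref{l:Q}(4). A continuous character of a precompact group has an open kernel exactly when its image is finite. Apply Theorems \ref{t:C}(4) and \ref{t:SIN}.
\end{proof}

\subsection*{Products}

\begin{thm} \label{t:prod}
A product $G=\prod_{i\in I}G_i$ has \PC{} (resp. \PL) if and only if every factor has \PC{} (resp. \PL) and $Q(G_i)=G_i$ for all but finitely many $i$.
\end{thm}

\begin{proof}
Apply Lemma \ref{l:Q}(2) to the projections and to the inclusions of the factors. As $Q(G)$ is a closed subgroup, we get $Q(G)=\prod_iQ(G_i)$. This settles \PL. It also gives necessity for \PC, since \PC{} implies \PL{} and passes to quotient groups by Corollary \ref{c:gaps}.

For sufficiency, let $c$ be a winding cocycle on $G$. By continuity, there is a finite $F\subseteq I$ such that $c$ vanishes on $T\times T$, where $T=\prod_{i\notin F}G_i$. Enlarging $F$, we may assume $Q(T)=T$. Then $T\times\{0\}\subseteq Q(G_c)$.

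Write $F=\{1,\dots,n\}$. The restriction of $c$ to $G_i$ is a winding cocycle. So $Q(G_c)\supseteq V_i\times\{0\}$ for some neighborhood $V_i$ of $e$ in $G_i$. Thus $Q(G_c)$ contains all products $(v_1,0)\cdots(v_n,0)(\tau,0)$ with $v_i\in V_i$ and $\tau\in T$. By continuity of $c$, such a product equals $(v_1\cdots v_n\tau,0)$ whenever $v_1\cdots v_n\tau$ is near $e$. Hence $Q(G_c)$ is open.
\end{proof}

\begin{ex}
The discrete group $\mathrm{SL}_2(\Z)$ is generated by torsion elements, so it coincides with its subgroup $Q$. On the other hand, $Q(\Z)=\{0\}$. Therefore the Polish group $\mathrm{SL}_2(\Z)^\N$ has \PC, although it is totally disconnected and not locally compact. It contains a closed copy of $\Z^\N$, to which it is homeomorphic, and $\Z^\N$ does not even have \PL.
\end{ex}

The group $\Z^\N$ has only the first obstruction. The next group has only the second. It is a variant of the subgroups of $\R$ constructed by Stevens \cite{Stevens}; see also \cite{Sol}.

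\begin{ex}
Let $A$ be the Polish group of all $k\in\Z^\N$ with $\|k\|=\sum_{n\ge1}|k_n|/n<\infty$. The homomorphism $\varphi(k)=\sum_nk_n2^{-n^2}$ from $A$ to $\R$ is continuous. For every $m$, the image of the ball of radius $r$ is covered by at most $\prod_{n\le m}(2rn+1)$ intervals of length $2r\sum_{n>m}n2^{-n^2}$. So $S=\varphi(A)$ has Lebesgue measure zero.

Give $S$ the Polish topology of $A/\ker\varphi$. Then $2^{-n^2}\to0$ in $S$, so every open subgroup contains the dyadic rationals. These are dense in $S$. Hence $S$ has no proper open subgroups, and it satisfies neither \Dl{} nor \Dc. Still, $S$ fails \PL{} by Corollary \ref{c:ab}. Thus in Fact \ref{f:Me} connectedness cannot be weakened to the absence of proper open subgroups, even for abelian Polish groups.

The Polish group $S/\Z$ has a dense torsion subgroup, so it has \PL. It is not discrete, and its natural character is injective and not onto. So it fails \PC. Hence \PC{} is strictly stronger than \PL.
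\end{ex}

It would be interesting to know whether a Roelcke precompact Polish group can have an exotic action.

\begin{thebibliography}{99}

\bibitem{BM} G. Bezhanishvili and P.J. Morandi, \emph{Order-compactifications of totally ordered spaces: revisited}, Order \textbf{28} (2011), 577--592.

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas, \emph{Groups, Orders and Dynamics}, arXiv:1408.5805.

\bibitem{Fed} V. Fedorchuk, \emph{Ordered spaces}, Soviet Math. Dokl. \textbf{7} (1966), 1011--1014.

\bibitem{Ghys} E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem{Hodges} W. Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem{Kauf} R. Kaufman, \emph{Ordered sets and compact spaces}, Colloq. Math. \textbf{17} (1967), 35--39.

\bibitem{KR} D.C. Kent and T. Richmond, \emph{Ordered compactification of totally ordered spaces}, Internat. J. Math. Math. Sci. \textbf{11} (1988), 683--694.

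\bibitem{KS} K.L. Kozlov and B.V. Sorin, \emph{Enveloping semigroups as compactifications of topological groups}, arXiv:2509.17577.

\bibitem{Me88} M. Megrelishvili, \emph{A Tychonoff $G$-space not admitting a compact Hausdorff $G$-extension or a $G$-linearization}, Russian Math. Surveys \textbf{43}:2 (1988), 177--178.

\bibitem{Me-max} M. Megrelishvili, \emph{Maximal equivariant compactifications}, Topology Appl. \textbf{329} (2023), 108372.

\bibitem{Me} M. Megrelishvili, \emph{Circular orders: topology and continuous actions}, arXiv:2512.17314 (version of November 2026).

\bibitem{Me-med} M. Megrelishvili, \emph{Intrinsic uniform structure on median algebras}, arXiv:2605.16096.

\bibitem{Ovch} S. Ovchinnikov, \emph{Topological automorphism groups of chains}, Mathware Soft Comput. \textbf{8} (2001), 47--60.

\bibitem{Sol} S. Solecki, \emph{Local inverses of Borel homomorphisms and analytic P-ideals}, Abstr. Appl. Anal. (2005), no. 3, 207--219.

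\bibitem{Sorin22} B.V. Sorin, \emph{Compactifications of homeomorphism groups of linearly ordered compacta}, Math. Notes \textbf{112} (2022).

\bibitem{Sorin24} G.B. Sorin, \emph{Lattices of extensions of cyclically ordered sets and compactifications of generalized cyclically ordered spaces}, Math. Notes \textbf{116} (2024), 763--776.

\bibitem{Stevens} T.C. Stevens, \emph{Connectedness of complete metric groups}, Colloq. Math. \textbf{50} (1986), 233--240.

\end{thebibliography}

\end{document}
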